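# Moderate deviations for random induced subhypergraphs: the optimal Gaussian range and the transition to localisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffiths, Koch and Secco proved Gaussian tail asymptotics for the number of edges induced by a random vertex set in a hypergraph with bounded $r$-degrees, and suggested how far their range of deviations might extend. We determine the optimal range, including the constant at its upper endpoint, in both the binomial and the uniform model. We also find the rate across the transition to localised behaviour. For arithmetic progressions, Schur triples and additive quadruples, this gives the logarithmic asymptotics of both tails for every moderate deviation. It includes the moderate-deviation boundary cases left open for progressions by Harel, Mousset and Samotij.

## 1. Introduction

### 1.1 Setting

Fix integers $2\le r\le k$ and a real $\Delta>0$. For each $N$, let $\mathcal H$ be a weighted $k$-uniform hypergraph on $[N]$, given by weights $w(e)\ge0$ on the $k$-sets. Put
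$$X(A)=\sum_{e\subseteq A}w(e),\qquad \deg(S)=\sum_{e\supseteq S}w(e),$$
and let $\overline{\deg}$ be the average vertex degree.

The random set $B^*$ follows one of two models. In the *binomial model* it is $B_p$, which contains each vertex independently with probability $p$, and we set $\beta=0$. In the *uniform model* it is a uniformly random $m$-set $B_m$, and we set $p=m/N$ and $\beta=1$. Always $0<p\le 1/2$. Define
$$R_\pm(a)=-\log\mathbb P\big(\pm(X(B^*)-\mathbb EX(B^*))\ge a\big).$$
We use the parameters
$$n=Np,\quad \nu=N^rp^k,\quad d=\frac\nu n,\quad V=\nu(1+d),\quad \Phi=\frac{\nu^2}V\asymp\min\{n,\nu\},\quad \ell=\log\frac1p,$$
$$s^2=(1-p)p^{2k-1}\sum_v\big(\deg(v)-\beta\,\overline{\deg}\big)^2+p^k\sum_e w(e)^2 .$$
Asymptotics are as $N\to\infty$, and $x\ll y$ means $x=o(y)$. Throughout we assume:

- **(H1)** $\deg(S)\le\Delta$ for every $r$-set $S$.
- **(H2)** $s^2=\Omega(V)$.

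By (H1), $s^2=O(V)$, so (H2) is a non-degeneracy condition. It holds at every density for an unweighted hypergraph with $\Omega(N^r)$ edges, provided that in the uniform model the degree variance is $\Omega(N^{2r-2})$. A deviation is *moderate* if $s\ll a\ll\nu$.

### 1.2 Previous results

Griffiths, Koch and Secco [GKS] assume (H1) and degree variance $\Omega(N^{2r-2})$. In both models they prove $R_\pm(a)\sim a^2/2s^2$ for
$$p^{k-1/2}N^{r-1/2}\sqrt{\log N}\ \ll\ a\ \ll\ \nu\,p^{(k-r)/(2r-2)}. \tag{1}$$
This range is non-empty only if $d\to\infty$. Then (H2) holds and the second term of $s^2$ is negligible. In their Remark 1 they suggest that the factor $\sqrt{\log N}$ may be unnecessary, and that the upper endpoint might be raised to $N^rp^{r(2k-1)/(2r-1)}=\nu p^{(k-r)/(2r-1)}$. I know of no improvement of (1) for this class of hypergraphs. Warnke's general upper-tail bounds [W1, W2] do not determine the leading constant of the rate.

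More is known for $k$-term progressions in the binomial model with $p\to0$. Following [BGSZ, HMS1], Harel, Mousset and Samotij [HMS2] determined $R_+$ away from the boundaries between three regimes. For moderate deviations their theorem gives:

- $R_+(a)\sim a^2/2s^2$, if $a^2/s^2\ll\sqrt a\,\ell$ and either $d\to0$ or $d\to\infty$;
- $R_+(a)\sim\sqrt{2(k-1)a}\,\ell$, if $a^2/s^2\gg\sqrt a\,\ell$.

It excludes the Gaussian–Poisson boundary $d\asymp1$ and the localisation boundary $a^2/s^2\asymp\sqrt a\,\ell$.

For the binomial lower tail of unweighted counts, Janson's inequality [J] gives a general bound. Janson and Warnke [JW] proved it sharp in the Poisson regime, which here is $d\to0$. The lower-tail results in [KS, JPPS, KP] concern deviations of the order of the mean.

### 1.3 New results

Write $(k)_r=k!/(k-r)!$ and
$$\rho_r=\Big(\max_{0\le x\le1}x^{1-1/r}(2-x)\Big)^{-1}=\frac{2r-1}{2r}\Big(\frac{2r-1}{2r-2}\Big)^{1-1/r}.$$
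The maximum is attained at $x_*=(2r-2)/(2r-1)$. All the results below hold in both models.

**Theorem 1 (optimal Gaussian range).** *Let $s\ll a\ll\nu$.*

1. *$R_-(a)\sim a^2/2s^2$.*
2. *$R_+(a)\sim a^2/2s^2$, provided that*
$$\frac{a^2}{2s^2}\le\rho_r\Big(\frac{(k)_r\,a}{\Delta}\Big)^{1/r}\ell. \tag{2}$$
3. *For every $r<k$, part 2 is false if $\rho_r$ is replaced by any larger constant. Weighted counterexamples exist for every $p\to0$ with $\nu^{1-1/r}\gg\ell$.*

When $d\to\infty$, the condition $a\gg s$ is the lower bound of (1) without $\sqrt{\log N}$, and (2) reads
$$a\le\Theta(1)\,\nu\,p^{(k-r)/(2r-1)}\,\ell^{\,r/(2r-1)}.$$
This proves the range suggested in [GKS] and supplies the exact logarithmic factor and constant. The theorem also covers $d=O(1)$, where the second term of $s^2$ is needed. If $r=k$, then (2) is automatic.

Beyond (2), part of the deviation may come from a small dense set. Define the non-decreasing function
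$$I(a)=\min_{U\subseteq[N]}\Big\{|U|\,\ell+\frac{(a-X(U))_+^2}{2s^2}\Big\}.$$

**Theorem 2 (transition and localisation).** *Suppose that $s\ll a=O(\nu)$, $I(2a)=O(a^{1/r}\ell)$ and $I(2a)=o(\Phi)$. Then, for every fixed $\varepsilon\in(0,1)$,*
$$(1-o(1))\,I((1-\varepsilon)a)\le R_+(a)\le(1+o(1))\,I((1+\varepsilon)a).$$
*If $s\ll a\ll\nu$ and $a^2/s^2=O(a^{1/r}\ell)$, then these hypotheses hold automatically and $R_+(a)\sim I(a)$.*

**Corollary 3.** *Let $X$ count one of the following configurations in $[N]$.*

| Configuration | $k$ | $r$ | $\kappa$ |
|---|---|---|---|
| $k$-term arithmetic progressions | $\ge3$ | $2$ | $1/(2k-2)$ |
| Schur triples $\{x,y,x+y\}$, $x<y$ | $3$ | $2$ | $1/4$ |
| $4$-sets $\{x_1,x_2,x_3,x_4\}$ with $x_1+x_4=x_2+x_3$ | $4$ | $3$ | $1/12$ |

*For all $p\le1/2$ and all $s\ll a\ll\nu$, we have $R_-(a)\sim a^2/2s^2$ and*
$$R_+(a)\sim\min_{0\le b\le a}\Big\{\frac{(a-b)^2}{2s^2}+\Big(\frac b\kappa\Big)^{1/r}\ell\Big\}. \tag{3}$$
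*If instead $a\asymp\nu$, $p\to0$ and $\nu^{1-1/r}\gg\ell$, then $R_+(a)\sim(a/\kappa)^{1/r}\ell$.*

The minimiser in (3) jumps from $0$ to $x_*a$ when $a^2/2s^2=\rho_r(a/\kappa)^{1/r}\ell$. For progressions, $\rho_2=\sqrt{27/32}$ and $x_*=2/3$. Just beyond this point, the rate is smaller by a constant factor than both the Gaussian and the purely localised rate.

We do not treat $a\gg\nu$ or Poisson large deviations, which [HMS2] covers for progressions.

### 1.4 Method and credit

The main step is Lemma 12. Except with probability $\mathrm e^{-L}$, deleting $O(L/\ell)$ vertices makes all local edge counts small simultaneously. The deviation then splits into a martingale with small increments and the edges inside one small set.

The deletion method is due to Rödl and Ruciński [RR]; see also [JR]. Induction over codegrees goes back to [KV, JR]. Gaining a factor $\ell$ by overshooting expectations by a power of $1/p$ is an idea of Warnke [W2]. Martingales are used for this problem in [GKS], and truncated martingales and tilting in [HMS2]. Lemma 14 adapts the idea of encoding dense sets by random samples from [HMS1]. Lemma 9 adapts Janson's argument [J].

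We use three standard inequalities.

- **Harris.** Under a product measure, two increasing functions, or two decreasing functions, are non-negatively correlated.
- **Chernoff.** A sum $\Sigma$ of independent $[0,b]$-valued variables satisfies $\mathbb P(\Sigma\ge x)\le(\mathrm e\,\mathbb E\Sigma/x)^{x/b}$. Also $\mathbb P(|B_p|>2n)\le\mathrm e^{-n/3}$.
- **Freedman [F].** Let a martingale start at $0$ and have increments bounded by $\theta$ in absolute value. The probability that it ends at or above $b>0$, with sum of conditional variances at most $v$, is at most $\exp\big(-b^2/(2v+2\theta b)\big)$.

## 2. Preliminaries

We always have $s\ll a=O(\nu)$. Hence $\Phi,n,\nu,a\to\infty$. Since $V=(1+d)^2\Phi$, also $1+d=o(s)$. We pass to subsequences when convenient.

By (H1), $\deg(S)\le\Delta N^{r-|S|}$ for $|S|\le r$, and $\deg(S)\le\Delta$ for $|S|\ge r$. Moreover,
$$\sum_{e:\,|e\cap Z|\ge r}w(e)\le\Delta|Z|^r,\qquad X(U)\le\frac{\Delta|U|^r}{(k)_r}. \tag{4}$$
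Distinguishing whether $X(U)\ge a/2$ gives
$$I(a)\ge\min\big\{a^2/8s^2,\ (a/2\Delta)^{1/r}\ell\big\}\to\infty. \tag{5}$$

Degrees are $O(N^{r-1})$ and weights are $O(1)$. This gives the following *stability of $s$*: changing the weights by $o(N^r)$ in total while keeping (H1), and multiplying $p$ by $1+o(1)$, changes $s^2$ by $o(V)$.

From now on $B=B_p$, $\xi_i=\mathbf 1\{i\in B\}$ and $\mu=\mathbb EX(B)$. Set functions written without an argument are evaluated at $B$. In both models $\mathbb EX(B^*)=\mu(1+O(1/n))=\mu+O(d)$. Put
$$c=\beta k\mu/n=\beta p^{k-1}\overline{\deg}\le\Delta d,\qquad \tau^2=(1-p)nc^2=(1-p)ck\mu=O(V).$$

**Lemma 4.** $\operatorname{Var}X(B)=s^2+\tau^2+o(V)$.

*Proof.* Expanding in the orthogonal functions $\prod_{i\in S}(\xi_i-p)$ gives
$$\operatorname{Var}X(B)=\sum_{S\ne\emptyset}\deg(S)^2p^{2k-|S|}(1-p)^{|S|}. \tag{6}$$
The singletons contribute the first term of $s^2$ plus $\tau^2$. The $k$-sets contribute the second term plus $O(p\nu)$. For $2\le j<k$, the $j$-sets contribute $O(\nu^2/n^j)=o(V)$ if $j\le r$, and $O(p\nu)$ if $j>r$. Finally, $p\nu/V\le p/(1+Np^{k-1})\le N^{-1/(k-1)}$. ∎

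For any set function $f$, let $\partial_if(A)=f(A\cup\{i\})-f(A\setminus\{i\})$ and $h_i^f=\mathbb E[\partial_if\mid\xi_1,\dots,\xi_{i-1}]$. The Doob decomposition gives
$$f-\mathbb Ef=\sum_i(\xi_i-p)h_i^f,\qquad \operatorname{Var}f=p(1-p)\sum_i\mathbb E(h_i^f)^2\le p\sum_i\mathbb E(\partial_if)^2. \tag{7}$$
Call $f$ a *positive polynomial of degree at most $q$* if $f(A)=\sum_{T\subseteq A}\hat f(T)$, where $\hat f\ge0$ vanishes on sets of size greater than $q$.

For $f=X$, the coefficients in (7) are the positive polynomials
$$h_i(A)=\sum_{e\ni i}w(e)\,\mathbf 1\{e\cap[i-1]\subseteq A\}\,p^{|e\setminus[i]|}.$$
Let $P_j=p\sum_ih_i^j$, a positive polynomial of degree at most $jk$. Then $\mathbb EP_1=k\mu$ and $(1-p)\mathbb EP_2=\operatorname{Var}X(B)$.

We control these quantities through the local counts
$$F_S(A)=\sum_{e\supseteq S}w(e)\,p^{|e\setminus(S\cup A)|}=\sum_{e\supseteq S}w(e)\prod_{v\in e\setminus S}\big(p+(1-p)\mathbf 1_A(v)\big).$$
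Write $F_v=F_{\{v\}}$ and $d_j=\nu/n^j=N^{r-j}p^{k-j}$. Each $F_S$ is a positive polynomial of degree at most $k$, and
$$h_v\le F_v,\qquad F_S\le\deg(S),\qquad \mathbb EF_S\le2^k\Delta\, d_{|S|}\quad(|S|\le r). \tag{8}$$
Classifying edges by their intersection with a set $W$ gives
$$F_S(A)\le F_S(A\setminus W)+\sum_{v\in W\setminus S}F_{S\cup\{v\}}(A),\qquad F_S(A\cup W)\le\sum_{T\subseteq W}F_{S\cup T}(A). \tag{9}$$
We also have
$$p\sum_i\partial_vh_i(A)\le kF_v(A). \tag{10}$$
Indeed, an edge $e\ni v$ contributes at most $k$ terms on the left. The term for $i$ is at most $w(e)p^{1+|e\setminus[i]|}$, and vanishes unless $e\cap[i-1]\subseteq A\cup\{v\}$. It is therefore at most $w(e)p^{|e\setminus(A\cup\{v\})|}$.

**Lemma 5.** *We have $\mathbb EP_j=O(\nu(1+d)^{j-1})$ for $j=1,2,3$. Also $\operatorname{Var}P_1=O(V)$ and $\mathbb E|P_2-\mathbb EP_2|=o(V)$.*

*Proof.* By (8) and (9), $\mathbb EF_v(B\cup W)=O(1+d)$ whenever $|W|\le2k$. For $j=2,3$, expand $f=F_v^{j-1}$ as a positive polynomial to get
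$$\mathbb EF_v^j=\sum_W\hat f(W)p^{|W|}\,\mathbb EF_v(B\cup W)=O(1+d)\,\mathbb EF_v^{j-1}.$$
Thus $\mathbb EF_v^j=O(d(1+d)^{j-1})$, which gives the first claim. The second follows from (7) and (10).

For the third, choose $1+d\ll\theta\ll\sqrt V$ and let $\bar P_2=p\sum_i\min\{h_i,\theta\}^2$. Then $0\le P_2-\bar P_2\le P_3/\theta$, and $\mathbb EP_3/\theta=o(V)$. By (10), $0\le\partial_v\bar P_2\le2k\theta F_v$. Hence $\operatorname{Var}\bar P_2=O(\theta^2V)=o(V^2)$. ∎

To treat both models together, define
$$Y=X(B)-\mu-c(|B|-n)=\sum_i(\xi_i-p)(h_i-c).$$

**Lemma 6.** *For fixed $\varepsilon>0$, we have $\exp(-R_\pm(a))\le O(1)\,\mathbb P(\pm Y\ge(1-\varepsilon)a)$.*

*Proof.* Only the uniform model needs an argument. By the central limit theorem, the event $0\le\pm(|B|-m)\le\sqrt n$ has probability $\Omega(1)$. Since $X$ is increasing, the conditional probability of $\pm(X(B)-\mathbb EX(B_m))\ge a$ given this event is at least $\exp(-R_\pm(a))$. The two events together imply $\pm Y\ge a-O(d)-c\sqrt n=a-O(s)$. ∎

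## 3. Lower bounds on tail probabilities

**Proposition 7.** *If $s\ll a\ll\nu$, then $R_\pm(a)\le(1+o(1))a^2/2s^2$.*

*Proof.* Fix $\varepsilon\in(0,1)$ and then a sufficiently small $\eta>0$. Implicit constants in this proof do not depend on $\eta$. Put $\lambda=\pm(1+\varepsilon)a/s^2$, so that $\lambda^2V\to\infty$ and $|\lambda|(1+d)=O(a/\nu)\to0$. Choose $\theta$ with $1+d\ll\theta\ll1/|\lambda|$, and set
$$\bar h_i=\min\{h_i,\theta\},\qquad c'=c+\eta\sqrt{V/n}=O(1+d),\qquad y_i=\lambda(\bar h_i-c').$$
Then $|y_i|\le\delta:=|\lambda|\theta\to0$. Let $\tilde{\mathbb P}$ be the law under which, given $\xi_1,\dots,\xi_{i-1}$, we have $\xi_i=1$ with probability $q_i=p+p(1-p)y_i$.

Using common uniform variables, couple $\tilde B\sim\tilde{\mathbb P}$ and $B_p$ so that both lie between $B_{(1-\delta)p}$ and $B_{(1+\delta)p}$. For a positive polynomial $f$ of bounded degree, this gives
$$\mathbb E|f(\tilde B)-f(B_p)|=O(\delta)\,\mathbb Ef(B_p).$$
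Apply this to $P_1,P_2,P_3$. Note that $h_i-\bar h_i\le h_i^2/\theta$ and $h_i^2-\bar h_i^2\le h_i^3/\theta$. By Lemmas 4 and 5, with errors measured in $L^1(\tilde{\mathbb P})$:

- both $p\sum h_i$ and $p\sum\bar h_i$ equal $k\mu+o(\nu)$;
- each of $p(1-p)\sum h_i^2$, $p(1-p)\sum h_i\bar h_i$ and $p(1-p)\sum\bar h_i^2$ equals $s^2+\tau^2+o(V)$.

Since $\nu\le\sqrt{nV}$, both $(1-p)c'k\mu$ and $(1-p)nc'^2$ equal $\tau^2+O(\eta V)$. Thus, with $\tilde{\mathbb P}$-probability $1-o(1)$,
$$\sum_i(q_i-p)h_i=\lambda\big(s^2+O(\eta V)\big),\qquad p(1-p)\sum_iy_i^2=\lambda^2\big(s^2+O(\eta V)\big).$$
If $\beta=1$, then $nc=k\mu$, and we also get
$$\sum_i(q_i-p)=-\lambda(1-p)(\eta+o(1))\sqrt{nV}.$$

Under $\tilde{\mathbb P}$, the martingale sum $\sum(\xi_i-q_i)h_i$ has variance $O(V)=o(a^2)$. The sum $\sum(\xi_i-q_i)$ has variance $O(n)=o(\lambda^2nV)$. Furthermore,
$$\log\frac{\mathrm d\tilde{\mathbb P}}{\mathrm d\mathbb P}=\sum_i\log\big(1+y_i(\xi_i-p)\big).$$
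Its $i$th summand has conditional mean $(\frac12+O(\delta))p(1-p)y_i^2$ and conditional variance $O(py_i^2)$. Its martingale part therefore has variance $O(\lambda^2V)=o((\lambda^2V)^2)$.

By Chebyshev's inequality, for small $\eta$ the following all hold with $\tilde{\mathbb P}$-probability $1-o(1)$:
$$\pm(X-\mu)\ge(1+\varepsilon/2)a,\qquad \pm\beta(|B|-n)\le0,\qquad \log\frac{\mathrm d\tilde{\mathbb P}}{\mathrm d\mathbb P}\le(1+\varepsilon)^3\frac{a^2}{2s^2}.$$
Hence the first two hold together with $\mathbb P$-probability at least $\frac12\exp(-(1+\varepsilon)^3a^2/2s^2)$. This settles the binomial model.

In the uniform model, condition on $|B|$. By monotonicity, the same joint probability is at most $\mathbb P(\pm(X(B_m)-\mu)\ge(1+\varepsilon/2)a)$. Since $\mathbb EX(B_m)=\mu+o(a)$, the result follows. ∎

**Proposition 8.** *Let $s\ll a=O(\nu)$ and fix $\varepsilon\in(0,1)$. If $L=I((1+\varepsilon)a)=o(\Phi)$, then $R_+(a)\le(1+o(1))L$.*

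*Proof.* Let $U$ attain the minimum, and put $u=|U|$ and $b=((1+\varepsilon)a-X(U))_+$. Then $u=O(L)=o(n)$. Since $d^2L=o(V)$ and $L=O(a^2/V)$, we have $d(u+1)=o(a)$.

Let $X'$ count only the edges disjoint from $U$. Let $B'$ be $B_p$ or $B_{m-u}$, according to the model. The deleted weight is $O(uN^{r-1})=o(N^r)$. So the parameter $s$ of the new problem is asymptotic to the old one, and
$$\mathbb EX'(B')=\mathbb EX(B^*)+O(d(u+1))=\mathbb EX(B^*)+o(a).$$
By (5), $L\to\infty$, so $b'=b+sL^{1/4}$ satisfies $s\ll b'=O(s\sqrt L)\ll\nu$. Proposition 7 gives
$$\mathbb P\big(X'(B')\ge\mathbb EX'(B')+b'\big)\ge\exp\big(-b^2/2s^2-o(L)\big).$$

We have $\mathbb P(U\subseteq B^*)\ge((1-o(1))p)^u=\exp(-u\ell-o(L))$. Conditioned on $U\subseteq B^*$, the set $B^*$ can be coupled to contain $U\cup B'$. In the uniform model, this is done by adding random elements to $U\cup B'$ until its size is $m$. Then $X(B^*)\ge X(U)+X'(B')$. Since $X(U)+b'\ge(1+\varepsilon)a$, multiplying the two probability bounds proves the claim. ∎

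## 4. The lower tail

**Lemma 9.** *For any $p\in(0,1)$, any positive polynomial $f$ and any $\lambda\ge0$,*
$$\log\mathbb E\,\mathrm e^{-\lambda(f-\mathbb Ef)}\le\tfrac12\lambda^2\mathrm e^{\lambda b}\operatorname{Var}f,\qquad\text{where } b=p\max_i\mathbb E\,\partial_if.$$

*Proof.* Let $f_i=f(B\setminus\{i\})$, so that $f=f_i+\xi_i\partial_if$. Use (7) and average over $\xi_i$ in the $i$th term:
$$\begin{aligned}
\mathbb E\big[(\mathbb Ef-f)\mathrm e^{-\lambda f}\big]&=p(1-p)\sum_i\mathbb E\big[h_i^f(1-\mathrm e^{-\lambda\partial_if})\,\mathrm e^{-\lambda f_i}\big]\\
&\le\lambda p(1-p)\sum_i\mathbb E[h_i^f\partial_if]\;\mathbb E\,\mathrm e^{-\lambda f_i}.
\end{aligned}$$
The inequality uses $1-\mathrm e^{-x}\le x$ and Harris's inequality, as $h_i^f\partial_if$ is increasing.

Now $\mathbb E[h_i^f\partial_if]=\mathbb E(h_i^f)^2$. Harris's and Jensen's inequalities give $\mathbb E\,\mathrm e^{-\lambda f}\ge\mathrm e^{-\lambda b}\,\mathbb E\,\mathrm e^{-\lambda f_i}$. Hence the derivative of $\log\mathbb E\,\mathrm e^{-\lambda(f-\mathbb Ef)}$ is at most $\lambda\mathrm e^{\lambda b}\operatorname{Var}f$. Integrating proves the lemma. ∎

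**Proof of Theorem 1, part 1.** Put $\lambda=a/s^2$, so that $\lambda d\to0$. Then
$$\mathbb E\,\mathrm e^{-\lambda Y}=\mathbb E\,\mathrm e^{\lambda c(|B|-n)}\cdot\mathbb E\,\mathrm e^{-\lambda(X(B_{p'})-\mu)},\qquad p'=\frac{p\,\mathrm e^{\lambda c}}{1-p+p\,\mathrm e^{\lambda c}}.$$
The first factor is $\exp((1+o(1))\lambda^2\tau^2/2)$. Since $p'/p=1+(1+o(1))(1-p)\lambda c$, we have $\mathbb EX(B_{p'})-\mu=(1+o(1))\lambda\tau^2$. By (6) and Lemma 4, $\operatorname{Var}X(B_{p'})=s^2+\tau^2+o(V)$.

Lemma 9 applies at density $p'$ with $b=O(d)$, and gives
$$\log\mathbb E\,\mathrm e^{-\lambda Y}\le\lambda^2\Big(\frac{\tau^2}2-\tau^2+\frac{s^2+\tau^2}2+o(V)\Big)=(1+o(1))\frac{a^2}{2s^2}.$$
Markov's inequality and Lemma 6 yield $R_-(a)\ge(1-2\varepsilon-o(1))a^2/2s^2$ for every fixed $\varepsilon>0$. Proposition 7 gives the matching bound. ∎

## 5. The upper tail

Assume the hypotheses of Theorem 2. Fix $\varepsilon\in(0,1/10)$ and put $L=I((1-5\varepsilon)a)$. Then
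$$L\to\infty,\qquad L=O(a^2/V),\qquad L=O(a^{1/r}\ell),\qquad L=o(\Phi). \tag{11}$$
In this section we prove that, for large $N$,
$$\mathbb P\big(Y\ge(1-\varepsilon)a\big)\le\mathrm e^{-(1-4\varepsilon)L}. \tag{12}$$
Implicit constants may depend on $\varepsilon$.

### 5.1 Parameters

After passing to a subsequence, we are in one of two cases.

- *Sparse case:* $r<k$ and $p\to0$. Put $K=p^{-1/(2k^2)}$ and $z=4k^3L/\ell$.
- *Dense case:* $r=k$, or $p$ is bounded away from $0$. Put $K=1$ and $z=0$.

For a sufficiently large constant $C_1\ge\Delta$, define
$$D_j=C_1(Kd_j+1),\qquad\theta=D_1\ge c,\qquad\Gamma=\sum_{j=1}^{r-1}\binom{\lfloor z\rfloor}jD_j+p\Delta z^r.$$

**Lemma 10.** *We have $\theta^2L=o(V)$, $\theta L=o(a)$, $\Gamma=o(a)$ and $\theta\Gamma=o(V)$.*

*Proof.* First, $\theta^2L/V=O(K^2L/n+L/\nu)$. In the dense case this tends to $0$ by (11). In the sparse case we also use $L=O(\nu^{1/r}\ell)=O(np^{1/k}\ell)$. Next, $(\theta L)^2=o(V)\cdot O(a^2/V)=o(a^2)$.

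In the dense case $\Gamma=0$. In the sparse case $z=O(a^{1/r})$ and $z\le L\le n$ for large $N$, so $z^jd_j\le Ld$. Therefore
$$\Gamma=O(\theta L+a^{1-1/r}+pa)=o(a).$$
Since $a=O(\nu)$, the last claim reduces to $(Kd+1)(\nu^{-1/r}+p)=o(1+d)$. This follows from $\nu\to\infty$, $Kp\to0$ and
$$d\,\nu^{-1/r}=d^{\frac{r-2}{r-1}}\,p^{\frac{k-r}{r(r-1)}}\le(1+d)\,p^{1/k^2}=(1+d)K^{-2}.\qquad∎$$

### 5.2 Simultaneous deletion

**Lemma 11.** *Let $f_1,\dots,f_J$ be positive polynomials of degree at most $q$, with $\mathbb Ef_j\le\mu_j$ and $\mu_j>0$. Let $\Lambda>1$, and let $M,t$ be positive integers. With probability at least $1-(J\Lambda^{-M})^t$, there are subsets $Z,Z_1,\dots,Z_J$ of $B$ such that, for all $j$,*
$$|Z|\le qM(t-1),\qquad|Z_j|\le qM,\qquad f_j\big(B\setminus(Z\cup Z_j)\big)\le\Lambda\mu_j.$$

*Proof.* Rescale so that $\mu_j=1$. A *configuration* consists of indices $j_1,\dots,j_t$ and pairwise disjoint, possibly empty, sets $T_{x,y}$ of size at most $q$, for $x\in[t]$ and $y\in[M]$. Its weight is $\prod_{x,y}\hat f_{j_x}(T_{x,y})$. Let $\Xi$ be the total weight of the configurations whose sets all lie in $B$. By independence, $\mathbb E\Xi\le J^t$.

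Suppose that the conclusion fails, and build configurations inside $B$ in $t$ batches. Let $Z$ be the union of the sets in the first $x-1$ batches. Since $|Z|\le qM(t-1)$, there is an index $j_x$ such that $f_{j_x}(B\setminus(Z\cup Z'))>\Lambda$ for every $Z'\subseteq B$ with $|Z'|\le qM$. So at each of the $M$ steps of batch $x$, the available choices have total weight greater than $\Lambda$. Thus $\Xi\ge\Lambda^{Mt}$, and Markov's inequality finishes the proof. ∎

**Lemma 12.** *With probability at least $1-\mathrm e^{-L}$, there is $Z\subseteq B$ with $|Z|\le z$ such that*
$$F_S(B\setminus Z)\le D_{|S|}\quad\text{for all }S\subseteq[N]\text{ with }1\le|S|\le r-1. \tag{13}$$

*Proof.* In the dense case take $Z=\emptyset$. If $p$ is bounded away from $0$, then $F_S\le\deg(S)=O(d_{|S|})$. If $r=k$, then $|B|\le2n$ except with probability $\mathrm e^{-n/3}\le\mathrm e^{-L}$. On that event $F_S\le\Delta(|B|+n)^{k-|S|}=O(d_{|S|})$.

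In the sparse case, apply Lemma 11 to the $J\le N^r$ polynomials in (13), using the expectation bounds (8) and
$$q=k,\qquad\Lambda=K,\qquad M=\Big\lceil\frac{2r\log N}{\log K}\Big\rceil,\qquad t=\Big\lfloor\frac z{kM}\Big\rfloor+1.$$
The failure probability is at most $K^{-Mt/2}\le K^{-z/(2k)}=\mathrm e^{-L}$, and $|Z|\le z$.

Let $F_j^*=\max_{|S|=j}F_S(B\setminus Z)$. Apply the first inequality in (9), taking $W$ to be the additional deleted set that belongs to $F_S$. This gives
$$F_j^*\le2^k\Delta Kd_j+kMF_{j+1}^*\quad(1\le j<r),\qquad F_r^*\le\Delta.$$
Since $\nu\ge1$ and $r<k$, we have $n\ge N^{1/k}\ge kM$ for large $N$. Downward induction gives $F_j^*=O(Kd_j+M^{r-j})$.

If $p\le N^{-1/(2k)}$, then $M=O(1)$. Otherwise $d_j\ge\sqrt N\ge M^r$ for all $j<r$. In either case $F_j^*=O(Kd_j+1)$. ∎

### 5.3 Truncating the martingale

Put $\bar h_i=\min\{h_i(B),\theta\}$. Suppose that $Z$ is as in Lemma 12, and define
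$$A=B\setminus Z,\qquad g_i=h_i(B)-h_i(A),\qquad X_Z(B)=\sum_{e\subseteq B,\ |e\cap Z|\ge r}w(e).$$
Since $h_i(A)\le F_i(A)\le\theta$, both $\bar h_i-h_i(A)$ and $h_i(B)-\bar h_i$ lie in $[0,g_i]$. We claim that
$$p\sum_ig_i\le k\Gamma,\qquad\sum_{i\in B}g_i\le k\Gamma+X_Z(B). \tag{14}$$

To see this, note that $g_i$ is a sum of terms $w(e)p^{|e\setminus[i]|}$ over certain edges $e\ni i$. Each such edge meets $Z$ and satisfies $e\cap[i-1]\subseteq B$. An edge contributes at most $k$ terms to either left-hand side of (14). Let $S=e\cap Z$.

- If $|S|<r$, each term is at most $w(e)p^{|e\setminus B|}$, which is the contribution of $e$ to $F_S(A)$. By (13), these edges contribute at most $k\sum_{j=1}^{r-1}\binom{|Z|}jD_j$.
- If $|S|\ge r$, each term is at most $pw(e)$, with one exception. In the second sum the term $i=\max e$ may equal $w(e)$, and this requires $e\subseteq B$. By (4), these edges contribute at most $kp\Delta z^r$, plus $X_Z(B)$ in the second sum.

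This proves (14).

**Lemma 13.** *With probability at least $1-3\mathrm e^{-L}$, the conclusion of Lemma 12 holds and*
$$Q:=p(1-p)\sum_i(\bar h_i-c)^2\le(1+\varepsilon)s^2.$$

*Proof.* On the event of Lemma 12, (14) gives
$$p\sum_i\bar h_i^2\le P_2(A)+2k\theta\Gamma,\qquad p\sum_i\bar h_i\ge P_1(B)-k\Gamma.$$

Fix a small $\eta>0$. Apply Lemma 11 to $P_2$ alone, with $t=1$, $\Lambda=1+\eta$ and $M=\lceil L/\log(1+\eta)\rceil$. Except with probability $\mathrm e^{-L}$, there is a set $Z'$ of size $O_\eta(L)$ such that
$$P_2(A\setminus Z')\le P_2(B\setminus Z')\le(1+\eta)\mathbb EP_2.$$
Restore the elements of $A\cap Z'$ one at a time. All intermediate sets lie in $A$, so by (10) and (13) each step increases $P_2$ by at most $2k\theta^2$. By Lemma 10,
$$P_2(A)\le(1+\eta)\mathbb EP_2+o(V).$$

Next apply Lemma 9 to $P_1$ with $\lambda=2L/(\eta\nu)$. By (8) and (10), $b=O(d)$, so $\lambda b=O_\eta(L/n)\to0$. By Lemma 5, $\lambda^2\operatorname{Var}P_1=O_\eta(L^2/\Phi)=o(L)$. Thus $P_1(B)\ge k\mu-\eta\nu$, except with probability $\mathrm e^{-2L+o(L)}\le\mathrm e^{-L}$.

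Now expand the square in $Q$. Using $c\nu=O(V)$ and $c\Gamma\le\theta\Gamma=o(V)$, we obtain
$$Q\le(s^2+\tau^2)-2\tau^2+\tau^2+O(\eta V)+o(V).$$
The implicit constant is independent of $\eta$, so a sufficiently small $\eta$ proves the lemma. ∎

### 5.4 The localised part

**Lemma 14.** *There is a deterministic family $\mathcal U$ of at most $\mathrm e^{\varepsilon L}$ sets, each of size $O(L)$, for which the following holds with probability at least $1-\mathrm e^{-L}$. For every $Z$ with $|Z|\le z$, some $U\in\mathcal U$ satisfies*
$$U\subseteq B\qquad\text{and}\qquad X_Z(B)\le X(U)+3\varepsilon a.$$

*Proof.* Put $u=a^{1/r}$. If $z=o(u)$, then $\mathcal U=\{\emptyset\}$ works by (4). After passing to a subsequence, we may therefore assume that we are in the sparse case, with $z\asymp u$ and $L\asymp u\ell$.

Now $L=O(a^2/V)$ gives $u^{2r-1}\gg V\ge N^{2r-1}p^{2k-1}$, so $u\ge Np^k$. Consequently, for fixed $\gamma>0$ and large $N$,
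$$\#\{T\subseteq[N]:|T|\le\gamma u\}\le\Big(\frac{\mathrm eN}{\gamma u}\Big)^{\gamma u}\le\exp(2k\gamma u\ell). \tag{15}$$
For a set $T$ and $\eta>0$, define
$$\phi_T(v)=\sum_{e\ni v,\ |e\cap T|\ge r}w(e),\qquad\operatorname{cl}_\eta(T)=\{v:\phi_T(v)\ge\eta u^{r-1}\}.$$
By (4), $\sum_v\phi_T(v)\le k\Delta|T|^r$. Hence $|\operatorname{cl}_\eta(T)|=O(u/\eta)$ whenever $|T|=O(u)$.

*Step 1: reduction to a set of size $O(u)$.* Fix $Z$ with $|Z|\le z$. The sum $\sum_{v\notin\operatorname{cl}_\eta(Z)}\xi_v\phi_Z(v)$ has independent terms in $[0,\eta u^{r-1}]$ and mean $O(pa)$. By Chernoff's bound, it exceeds $\varepsilon a$ with probability at most $(O(p))^{\varepsilon u/\eta}$.

By (15), there are $\exp(O(u\ell))$ choices of $Z$. So for a sufficiently small constant $\eta$, with probability at least $1-\mathrm e^{-L}$ none of these sums exceeds $\varepsilon a$. On this event, $W=B\cap\operatorname{cl}_\eta(Z)$ satisfies
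$$X_Z(B)\le X(W)+\varepsilon a,\qquad|W|\le C_2u,$$
for a constant $C_2$.

*Step 2: encoding that set.* Fix a small $\alpha>0$ and put $\eta'=\alpha^{k-1}\varepsilon/(2C_2)$. Let $\mathcal U$ consist of all subsets of the sets $\operatorname{cl}_{\eta'}(T)$ with $|T|\le2\alpha C_2u$. Its members have size $O_\alpha(u)$. Since $\ell\to\infty$, (15) shows that, for small enough $\alpha$ and large $N$,
$$\log|\mathcal U|\le4k\alpha C_2u\ell+O_\alpha(u)\le\varepsilon L.$$

It remains to show that every $W$ with $|W|\le C_2u$ contains some $U\in\mathcal U$ with $X(U)\ge X(W)-2\varepsilon a$. For $v\in W$, let $\deg_W(v)=\sum_{v\in e\subseteq W}w(e)=O(u^{r-1})$. Call $v$ *heavy* if $\deg_W(v)\ge(\varepsilon/C_2)u^{r-1}$. The other vertices have total degree at most $\varepsilon a$.

Let $T$ contain each element of $W$ independently with probability $\alpha$. Since $k-1\ge r$,
$$\phi_T(v)\ge\sum_{v\in e\subseteq W}w(e)\,\mathbf 1\{e\setminus\{v\}\subseteq T\}.$$
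For heavy $v$, the right side has mean at least $2\eta'u^{r-1}$. Its variance is $O(u^{2r-3})$, because the edges inside $W$ through any two vertices have total weight $O(u^{r-2})$. By Chebyshev's inequality, $v\notin\operatorname{cl}_{\eta'}(T)$ with probability $O(1/u)$.

The heavy vertices outside $\operatorname{cl}_{\eta'}(T)$ thus have expected total degree $O(u^{r-1})=o(a)$. Also $|T|\le2\alpha C_2u$ with probability at least $1/2$. So for some $T$ of this size, that total degree is at most $\varepsilon a$. The set $U=W\cap\operatorname{cl}_{\eta'}(T)$ is then as required. ∎

### 5.5 Proof of (12)

For $U\in\mathcal U$, let
$$Y_U=\sum_{i\notin U}(\xi_i-p)(\bar h_i-c),\qquad b_U=(1-5\varepsilon)a-X(U).$$
Suppose that the events of Lemmas 13 and 14 hold. Take $Z$ from Lemma 12 and the corresponding $U$ from Lemma 14. By $|\bar h_i-c|\le\theta$, (14) and Lemma 10,
$$Y\le Y_U+\theta|U|+\sum_{i\in B}g_i\le Y_U+X(U)+4\varepsilon a.$$
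Therefore
$$\mathbb P\big(Y\ge(1-\varepsilon)a\big)\le4\mathrm e^{-L}+\sum_{U\in\mathcal U}p^{|U|}\,\mathbb P\big(Y_U\ge b_U,\ Q\le(1+\varepsilon)s^2\ \big|\ U\subseteq B\big).$$

If $b_U\le0$, then $p^{|U|}\le\mathrm e^{-L}$ by the definition of $L$. Otherwise put $b=\min\{b_U,s\sqrt{2L}\}$. Then $|U|\ell+b^2/2s^2\ge L$, and $\theta b=o(V)$ by Lemma 10.

Conditioned on $U\subseteq B$, the partial sums of $Y_U$ form a martingale. Its increments are bounded by $\theta$, and the sum of its conditional variances is at most $Q$. By Freedman's inequality, the summand for $U$ is at most
$$\exp\Big(-|U|\ell-\frac{b^2}{2(1+2\varepsilon)s^2}\Big)\le\mathrm e^{-(1-2\varepsilon)L}.$$
Summing over at most $\mathrm e^{\varepsilon L}$ sets proves (12). ∎

## 6. Proofs of the main results

**Proof of Theorem 2.** The upper bound on $R_+$ is Proposition 8. For the lower bound, (12) and Lemma 6 give
$$R_+(a)\ge(1-4\varepsilon')\,I((1-5\varepsilon')a)-O(1)$$
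for every small fixed $\varepsilon'>0$. Since $I$ is non-decreasing and (5) holds, this suffices.

For the last assertion, $I(2a)\le2a^2/s^2$ verifies the hypotheses. By (5), $I(a)=\Omega(a^2/s^2)$. Directly from the definition, $I((1+\varepsilon)a)-I((1-\varepsilon)a)\le2\varepsilon a^2/s^2$. Letting $\varepsilon\to0$ gives $R_+(a)\sim I(a)$. ∎

**Proof of Theorem 1, parts 2 and 3.** Put $G=a^2/2s^2$ and $H=((k)_ra/\Delta)^{1/r}\ell$. For a set $U$, let $x=\min\{1,X(U)/a\}$. By (4), the value of $U$ in the definition of $I(a)$ is at least
$$G(1-x)^2+Hx^{1/r}=G+x^{1/r}\big(H-Gx^{1-1/r}(2-x)\big). \tag{16}$$
Under (2), this is at least $G$. Hence $I(a)=G$, and Theorem 2 gives part 2.

For part 3, take as edges the sets $\{\pi(1),\dots,\pi(k)\}\subseteq[\lfloor N/2\rfloor]$, where $\pi$ is a polynomial of degree $r-1$ whose $r$ coefficients are positive integers. Give each edge weight $\Delta/2^k$. Any $r$ values, together with their positions, determine $\pi$, so (H1) holds. There are $\Theta(N^r)$ edges and at least half of the vertices are isolated, so (H2) holds in both models.

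Fix $\varepsilon>0$ and choose $a$ so that $G=(1+\varepsilon)\rho_rH$. Then $a\asymp(V\ell)^{r/(2r-1)}\gg s$. The assumptions on $p$ give $\nu^{1/r}\ell\ll\Phi$, which is equivalent to $a\ll\nu$.

Choose a set $U$ of $u=\lceil((k)_rx_*a/\Delta)^{1/r}\rceil=o(N)$ isolated vertices, and give every $k$-subset of $U$ weight $\Delta/\binom{u-r}{k-r}$. This preserves (H1) and makes $X(U)\sim x_*a$. By stability, $s$ changes by a factor $1+o(1)$.

At $x=x_*$, the expression (16) is $(1-\Omega(1))G$. Hence $I((1+\varepsilon')a)\le(1-\Omega(1))G$ for a sufficiently small fixed $\varepsilon'>0$. Proposition 8 gives $R_+(a)\le(1-\Omega(1))G$. Since $\varepsilon$ is arbitrary, part 3 follows. ∎

**Proof of Corollary 3.** Each hypergraph satisfies (H1) and has $\Theta(N^r)$ edges. In each case $\deg(v)=(\chi(v/N)+o(1))N^{r-1}$ uniformly in $v$, for a continuous function $\chi$. The three functions are
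$$\frac1{k-1}+\sum_{i=2}^{k-1}\min\Big\{\frac y{i-1},\frac{1-y}{k-i}\Big\},\qquad1-\frac y2,\qquad\frac14+\frac{y(1-y)}2 .$$
None is constant, so (H2) holds in both models. Theorem 1 gives the lower tail.

Next we show that the maximum of $X(U)$ over $u$-sets is $(\kappa+o(1))u^r$ as $u\to\infty$. Direct counting shows that $[u]$ attains this value. For the upper bounds, rank the elements of $U$ in increasing order.

- *Progressions* (see also [BGSZ]). Split $U$ into $k-1$ consecutive blocks of nearly equal size. Given a progression, take the least $j\ge1$ such that its $(j+1)$st term lies in the first $j$ blocks. Its $j$th and $(j+1)$st terms then both lie in block $j$, and this pair determines the progression. There are $(1+o(1))u^2/(2k-2)$ such pairs.
- *Schur triples.* The $j$th element is the sum in at most $(j-1)/2$ triples, giving at most $u^2/4$ in total.
- *Quadruples.* If the two middle elements have ranks $i<j$, there are at most $\min\{i-1,u-j\}$ completions. These bounds sum to $(1+o(1))u^3/12$.

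In both ranges of the corollary $a=o(N^r)$, so taking $U$ to be an initial interval gives $I(2a)=O(a^{1/r}\ell)$. Also $I(2a)=o(\Phi)$. For $a\ll\nu$ this follows from $I(2a)\le2a^2/s^2$, and for $a\asymp\nu$ it follows from $\nu^{1/r}\ell\ll\Phi$. Thus Theorem 2 applies.

Let $I_*(a)$ be the right side of (3). We claim that $I(a)\sim I_*(a)$, and it suffices to check this along subsequences of two kinds.

- If $a^2/s^2\ll a^{1/r}\ell$, then both equal $a^2/2s^2$ for large $N$, as in (16).
- If $a^2/s^2=\Omega(a^{1/r}\ell)$, then both have order $a^{1/r}\ell$. Uniformly for $0\le b\le a$, the least size of a set with $X(U)\ge b$ is $(b/\kappa)^{1/r}+o(a^{1/r})$. So they differ by $o(a^{1/r}\ell)$.

The same argument applies to $(1\pm\varepsilon)a$. Rescaling $b$ shows that $I_*(a)\le I_*(ta)\le t^2I_*(a)$ for $t\ge1$. Theorem 2 therefore gives $R_+(a)\sim I_*(a)$.

Finally, in the range $a\asymp\nu$ we have $a^2/s^2\asymp\Phi\gg a^{1/r}\ell$, so $I_*(a)\sim(a/\kappa)^{1/r}\ell$. ∎
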